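\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\IN}{\operatorname{IN}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Log-concavity of matroid h-vectors and connected flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Berget, Spink and Tseng strengthened the log-concavity of the $h$-vector of a matroid complex by a term with denominator $\crk(M)-1$. We show that where the $h$-vector decreases, this denominator can be replaced by $\rk(M)+1$, which is within $2$ of the best possible. We also extend their inequality to broken circuit complexes, where the optimal denominator is $2\crk(M)-2$. Both results, and the original theorem, follow from a single inequality governed by the connected flats of $M$.
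\end{abstract}
\maketitle

\section{Introduction}
A matroid $M$ carries two classical simplicial complexes: the independence complex $\IN(M)$ and, when $M$ is loopless, the broken circuit complex $\BC(M)$. Adiprasito, Huh and Katz \cite{AHK18} proved that their $f$-vectors are log-concave. Dawson \cite{Daw84} and Brylawski \cite{Bry82} conjectured the same for the $h$-vectors of $\IN(M)$ and $\BC(M)$ respectively. Huh \cite{Huh15} proved these conjectures for matroids realizable in characteristic zero, and Ardila, Denham and Huh \cite{ADH23} proved them in general. Concurrently with the latter work, Berget, Spink and Tseng obtained a quantitative form of Dawson's conjecture. We write $\crk(M)$ for the corank, and set $h_i=0$ for $i>\rk(M)$.

\begin{thm}[\cite{BST23}]\label{thm:BST}
If $\crk(M)\ge2$, then the $h$-vector of $\IN(M)$ satisfies
$$h_i^2-h_{i-1}h_{i+1}\ge\frac{1}{\crk(M)-1}(h_i-h_{i-1})(h_{i+1}-h_i).$$
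\end{thm}

The constant degenerates when the ground set grows and the rank stays fixed. Our first result is a bound that does not involve the corank.

\begin{thm}\label{thm:IN}
Let $M$ be any matroid, and let $1\le i\le\rk(M)$. The $h$-vector of $\IN(M)$ satisfies
\begin{equation}\label{eq:rank}
(h_i^2-h_{i-1}h_{i+1})\bigl(i\,h_{i+1}+(\rk(M)-i+1)\,h_{i-1}\bigr)\ge h_{i-1}(h_{i+1}-h_i)^2.
\end{equation}
If $h_{i-1}\ge h_i$ and $\crk(M)\ge 2$, then
\begin{equation}\label{eq:min}
h_i^2-h_{i-1}h_{i+1}\ge\frac{1}{\min\{\crk(M)-1,\ \rk(M)+1\}}(h_i-h_{i-1})(h_{i+1}-h_i).
\end{equation}
\end{thm}

The $h$-vector of an independence complex is always the $h$-vector of a broken circuit complex \cite{Bry77}, but Theorem~\ref{thm:BST} is false for this larger class. Our second result determines the correct constant, and so strengthens Brylawski's conjecture.

\begin{thm}\label{thm:BC}
Let $M$ be a loopless matroid with $\crk(M)\ge2$. For $0<i<\rk(M)$, the $h$-vector of $\BC(M)$ satisfies
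$$h_i^2-h_{i-1}h_{i+1}\ge\frac{1}{2\crk(M)-2}(h_i-h_{i-1})(h_{i+1}-h_i).$$
The constant is optimal in every corank, even among graphic matroids.
\end{thm}

Some comments on these results follow.
\begin{enumerate}
\item The hypothesis $h_{i-1}\ge h_i$ in \eqref{eq:min} is needed. Uniform matroids of corank at least $2$ have increasing $h$-vectors, and attain equality in Theorem~\ref{thm:BST} for $0<i<\rk(M)$.
\item The best function of the rank that can appear in \eqref{eq:min} lies between $\rk(M)-1$ and $\rk(M)+1$ (Example~\ref{ex:IN}). We do not close this gap; see Question~\ref{quest}.
\item Our examples of equality in Theorem~\ref{thm:BC} have $h_{i+1}=0$. If one requires three positive entries, the denominator must still exceed $2\crk(M)-4$ (Example~\ref{ex:BC}).
\item Replace each element of $M$ by $m$ parallel copies and let $m\to\infty$. Then $h_i/m^i$ tends to the number $f_i$ of independent $i$-sets of $M$, and \eqref{eq:rank} becomes the inequality $f_i^2\ge(1+\frac1i)f_{i-1}f_{i+1}$ of Huh, Schr\"oter and Wang \cite{HSW22}.
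\end{enumerate}

Let $G=(V,E)$ be a connected simple graph with $|E|>|V|$. Theorem~\ref{thm:BC} applies, with denominator $2(|E|-|V|)$, to the expansion
$$\chi_G(q)=q\sum_i(-1)^ih_i\,(q-1)^{|V|-1-i}$$
of its chromatic polynomial. Theorem~\ref{thm:IN}, applied to the cocycle matroid, concerns the $h$-sequence of the reliability polynomial. On the decreasing part of that sequence it lowers the denominator from $|V|-2$ to $\min\{|V|-2,|E|-|V|+2\}$, which roughly halves it for cubic graphs.

\subsection{Connected flats}
For a loopless matroid $M$ with Tutte polynomial $T_M(x,y)$, put
$$t_k(M)=[x^k]\,T_M(x,0).$$
The $h$-vector of $\BC(M)$ is given by $h_i=t_{\rk(M)-i}(M)$. By a \emph{connected flat} we mean a nonempty proper flat $F$ such that $M|_F$ is connected. The three theorems above are consequences of the following one.

\begin{thm}\label{thm:main}
Let $M$ be a loopless matroid of rank $r$, and let $(h_i)$ be the $h$-vector of $\BC(M)$. For $0<i<r-1$ with $h_i\neq0$, define
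$$\lambda_i(M)=\crk(M)-1+\frac1{h_i}\sum_{F}\bigl(t_2(M|_F)-\crk(M|_F)\,t_1(M|_F)\bigr)\,t_{r-i-1}(M/F),$$
where $F$ runs over the connected flats. Then for every $\lambda\ge\lambda_i(M)$,
$$\lambda\,(h_i^2-h_{i-1}h_{i+1})\ge(h_i-h_{i-1})(h_{i+1}-h_i).$$
\end{thm}

For the matroids that encode independence complexes, every term of the sum is nonpositive. This reproves Theorem~\ref{thm:BST} with an explicit correction term (Proposition~\ref{prop:gain}).

The proof in \cite{BST23} uses hypersimplex classes in the Chow ring of the dual matroid. We work instead with the tautological classes of Berget, Eur, Spink and Tseng \cite{BEST23} in the Chow ring of $M$. The new ingredient is the divisor
$$\eta=\beta+\sum_{M|_F\text{ disconnected}}x_F.$$
Adding the disconnected flats to $\beta$ raises one diagonal entry of a $3\times3$ intersection matrix and leaves the other entries unchanged.

Correcting a divisor by contracted boundary divisors is also the idea behind the recent proof by Dong, Liu and Mao \cite{DLM26} that Whitney numbers of the first kind are ultra-log-concave. In the special case of \eqref{eq:rank}, a suitable $3\times 3$ matrix can also be read off from the Lorentzian polynomial of Eur, Huh and Larson \cite[Theorem 1.12 and Remark 8.9]{EHL23}, though to our knowledge the inequality has not been recorded.

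\subsection*{Organization}
Section~\ref{sec:tutte} collects linear inequalities between Tutte coefficients, and Section~\ref{sec:chow} recalls what we need about Chow rings. In Section~\ref{sec:eta} we compute the intersection numbers of $\eta$ and prove Theorem~\ref{thm:main}. Section~\ref{sec:lc} deduces the inequalities of Theorems~\ref{thm:IN} and~\ref{thm:BC}, and Section~\ref{sec:ex} gives the extremal examples.

\section{Matroids and Tutte polynomials}\label{sec:tutte}
We refer to \cite{Oxl11} for matroids and to \cite{BO92} for the Tutte polynomial
\begin{equation}\label{eq:tutte}
T_M(x,y)=\sum_{A\subseteq E}(x-1)^{\rk(M)-\rk(A)}(y-1)^{|A|-\rk(A)}
\end{equation}
of a matroid $M$ on $E$. Its coefficients are nonnegative. For a nonempty loopless matroid, $t_1(M)$ is the beta invariant, which is positive exactly when $M$ is connected \cite{Cra67}. The $h$-vector of $\IN(M)$ is given by $h_i=[x^{\rk(M)-i}]\,T_M(x,1)$. Both kinds of $h$-vector have $h_0=1$, and $h_i=0$ implies $h_{i+1}=0$.

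\subsection{The free coextension}
\begin{defn}
The \emph{free coextension} $\widehat M$ is the matroid on $E\sqcup\{0\}$ with rank function $\rk_{\widehat M}(A)=\min\{|A|,\ \rk_M(A\setminus0)+1\}$.
\end{defn}
It is loopless, of rank $\rk(M)+1$ and corank $\crk(M)$. Brylawski \cite{Bry77} showed that
\begin{equation}\label{eq:coext}
T_{\widehat M}(x,0)=x\,T_M(x,1),
\end{equation}
so $\BC(\widehat M)$ and $\IN(M)$ have the same $h$-vector. Recall that a flat $G$ is \emph{cyclic} if $M|_G$ has no coloops.

\begin{lem}\label{lem:flats}
The connected flats of $\widehat M$ that avoid $0$ are singletons. Those that contain $0$ are the sets $F=G\cup0$ with $G\neq E$ a cyclic flat of $M$, and for these $\widehat M|_F=\widehat{M|_G}$ and $\widehat M/F=M/G$.
\end{lem}
\begin{proof}
A dependent set of $M$ has $0$ in its $\widehat M$-closure. So a flat avoiding $0$ is independent in $M$, hence in $\widehat M$, and it is connected only if it is a singleton. The flats containing $0$ and their minors are read off from the rank function. By \eqref{eq:coext}, $\widehat{M|_G}$ is connected exactly when $T_{M|_G}(0,1)>0$, that is, when $G$ is cyclic.
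\end{proof}

\subsection{Linear inequalities}
\begin{lem}\label{lem:euler}
If $M$ has no coloops, then
$$\sum_{e\in E}T_{M\setminus e}=\crk(M)\,T_M+(x-1)\,\partial_xT_M-(y-1)\,\partial_yT_M.$$
\end{lem}
\begin{proof}
Each $M\setminus e$ has the same rank as $M$. The term of \eqref{eq:tutte} indexed by $A$ therefore occurs on the left with multiplicity
$$|E|-|A|=\crk(M)+(\rk(M)-\rk(A))-(|A|-\rk(A)).\qedhere$$
\end{proof}

The next lemma is known (see Swartz \cite{Swa05}); we include a proof.

\begin{lem}\label{lem:t2rank}
If $M$ is nonempty, loopless and connected, then $t_2(M)\le(\rk(M)-1)\,t_1(M)$.
\end{lem}
\begin{proof}
We induct on $|E|$. We may assume that $M$ is simple and of rank at least $2$. Fix $e\in E$, so that $t_k(M)=t_k(M\setminus e)+t_k(M/e)$. If both minors are connected, the claim follows by induction. In the other cases we use the series and parallel decompositions of \cite{Bry71}; see also \cite[Section 7.1]{Oxl11}.

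If $M/e$ is disconnected, then $M$ is the parallel connection at $e$ of smaller connected matroids $M_1,M_2$, and $xT_M(x,0)=T_{M_1}(x,0)T_{M_2}(x,0)$. Both $t_2/t_1$ and $\rk-1$ are additive under this operation, so induction applies.

Suppose that $M/e$ is connected and $M\setminus e$ is not. Then $M$ is the series connection at $e$ of connected matroids $M_1,M_2$, each with at least two elements. We have $M\setminus e=(M_1\setminus e)\oplus(M_2\setminus e)$ and $t_1(M)=t_1(M_1)t_1(M_2)$, so
$$t_2(M\setminus e)=t_1(M_1\setminus e)\,t_1(M_2\setminus e)\le t_1(M).$$
By induction $t_2(M/e)\le(\rk(M)-2)\,t_1(M)$, and we add the two bounds.
\end{proof}

\begin{lem}\label{lem:t2crk}
If $M$ is loopless and connected, of corank $d\ge1$, then $t_2(M)\le(2d-1)\,t_1(M)$.
\end{lem}
\begin{proof}
If $|E|=2$ then $t_2(M)=0$, so assume $|E|\ge3$. Write $t_{pq}=[x^py^q]\,T_M$. By \eqref{eq:tutte}, $T_M(x,\frac{x}{x-1})=x^{|E|}(x-1)^{-d}$. The coefficients of $x$ and $x^2$ in this identity give Brylawski's relations
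$$t_{10}=t_{01},\qquad t_{11}=t_{20}+t_{02}-t_{10}.$$
The coefficient of $x^1y^0$ in Lemma~\ref{lem:euler} is nonnegative, so
$$0\le(d+1)t_{10}-2t_{20}+t_{11}=d\,t_{10}-t_{20}+t_{02}.$$
Finally, Lemma~\ref{lem:t2rank} for the dual matroid gives $t_{02}\le(d-1)t_{01}$.
\end{proof}

The last lemma limits how quickly an $h$-vector can fall. Its proof starts from the numerical form of Chari's ear decomposition \cite{Cha97}.

\begin{lem}\label{lem:ratio}
Let $M$ have rank $r$ and no coloops, and let $1\le i\le r$. If the $h$-vector of $\IN(M)$ has $h_{i-1}>h_i$, then $(r-i+1)\,h_{i-1}\le i\,h_i$.
\end{lem}
\begin{proof}
Write $[w]=1+x+\cdots+x^{w-1}$. If $P$ is a parallel class of a loopless matroid $N$, then deletion and contraction give
$$T_N(1,x)=T_{N\setminus P}(1,x)+[\,|P|\,]\;T_{N/P}(1,x),$$
where the first term is omitted if deleting $P$ lowers the rank. Both minors are loopless. By induction, $T_M(x,1)=T_{M^*}(1,x)$ is a sum of products $[w_1]\cdots[w_m]$, each of degree at most $r$. Such products have symmetric unimodal coefficients.

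Let $p=\sum p_nx^n$ be one of these products, of degree $s$, and put $j=r-i$. If $2j\ge s-1$, then $p_{j+1}\le p_j$. Suppose instead that $2j<s-1$. By the product rule,
$$(1+x)p'-sp=\sum_{l=1}^m\frac{p}{[w_l]}\sum_{n=0}^{w_l-2}(2n+2-w_l)\,x^n.$$
Fix $l$, and write $w=w_l$ and $f=p/[w]$. The inner sum is a nonnegative combination of the binomials $x^{w-2-n}-x^n$ with $2n<w-2$. The coefficient of $x^j$ in $f\cdot(x^{w-2-n}-x^n)$ is $f_u-f_v$, where $u<v$ and $u+v=2j-w+2<\deg f$. Since $f$ is symmetric and unimodal, $f_u\le f_v$. Hence $(j+1)p_{j+1}\le(s-j)p_j\le i\,p_j$.

In both cases $(j+1)p_{j+1}\le\max\{i,j+1\}\,p_j$. Summing over the products gives $(j+1)h_{i-1}\le\max\{i,j+1\}\,h_i$. As $h_{i-1}>h_i$, the maximum must be $i$.
\end{proof}

\section{Chow rings and tautological classes}\label{sec:chow}
In this section and the next, $M$ is a loopless matroid of rank $r$ on $E$.

\subsection{Degrees and restriction maps}
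Let $A^\bullet(M)$ be the Chow ring of $M$ with real coefficients \cite{AHK18}. It has a generator $x_F$ for each nonempty proper flat $F$, and $x_Fx_G=0$ when $F$ and $G$ are incomparable. The classes
$$\alpha=\sum_{F\ni e}x_F,\qquad\beta=\sum_{F\not\ni e}x_F$$
do not depend on $e\in E$. We extend $\deg\colon A^{r-1}(M)\to\mathbb R$ by zero to the other graded pieces.

To each matroid $N$ on $E$, \cite{BEST23} attaches $K$-classes $\mathcal S_N$ and $\mathcal Q_N$ on the permutohedral variety $X_E$, with $c(\mathcal S_N)c(\mathcal Q_N)=1$. Under the surjection $A^\bullet(X_E)\to A^\bullet(M)$, the image of a class $\omega$ has degree $\int_{X_E}\omega\,c_{\crk(M)}(\mathcal Q_M)$ \cite[Theorem C]{BEST23}.

\begin{defn}
Let $\Theta_M\in A^\bullet(M)$ be the image of the total Chern class $c(\mathcal S_M^\vee)$.
\end{defn}

Up to sign, its graded pieces are the Chern--Schwartz--MacPherson cycles of \cite{LRS20}. Taking the coefficient of $w^{\crk(M)}$ in \cite[Theorem A]{BEST23} and setting $z=1$ gives
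\begin{equation}\label{eq:gen}
\sum_{p,q\ge0}\deg(\alpha^p\beta^q\,\Theta_M)\,x^py^q=\sum_{m=1}^rt_m(M)\,(x+y)^{m-1}(1+y)^{r-m}.
\end{equation}
In particular,
\begin{equation}\label{eq:low}
\deg(\alpha^p\Theta_M)=t_{p+1}(M),\qquad\deg(\beta\,\Theta_M)=(r-1)\,t_1(M)+t_2(M).
\end{equation}

\begin{prop}[{\cite[Proposition 2.24]{BHMPW22}, \cite[Section 5]{BEST23}}]\label{prop:res}
For each nonempty proper flat $F$ there is a ring map
$$\res_F\colon A^\bullet(M)\to A^\bullet(M|_F)\otimes A^\bullet(M/F)$$
with $\deg(x_F\,\omega)=(\deg\otimes\deg)(\res_F\omega)$. It sends
\begin{gather*}
\alpha\mapsto1\otimes\alpha,\qquad\beta\mapsto\beta\otimes1,\qquad\Theta_M\mapsto\Theta_{M|_F}\otimes\Theta_{M/F},\\
x_F\mapsto-\alpha\otimes1-1\otimes\beta,\qquad x_G\mapsto1\otimes x_{G\setminus F}\quad(G\supsetneq F).
\end{gather*}
\end{prop}

\subsection{A Hodge index theorem}
Fix $i$ with $0<i<r-1$, and put $k=r-i\ge2$.

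\begin{defn}
For $\omega\in A^\bullet(M)$, let $\ev{\omega}=\deg(\omega\,\alpha^{k-2}\,\Theta_M)$.
\end{defn}

\begin{prop}\label{prop:hodge}
The bilinear form $(u,v)\mapsto\ev{uv}$ on $A^0(M)\oplus A^1(M)$ has at most one positive eigenvalue.
\end{prop}
\begin{proof}
By \cite[Theorem 9.13]{BEST23}, for any finite families $(N_s)$ and $(N'_t)$ of matroids on $E$, the polynomial
$$\sum_{(p_s),(q_t)}\Bigl(\int_{X_E}\prod_sc_{p_s}(\mathcal S^\vee_{N_s})\prod_tc_{q_t}(\mathcal Q_{N'_t})\Bigr)\prod_s\frac{z_s^{p_s}}{p_s!}\prod_t\frac{w_t^{q_t}}{q_t!}$$
of degree $|E|-1$ is Lorentzian. Hence the Hessian of each of its quadratic partial derivatives has at most one positive eigenvalue \cite{BH20}.

Take $N_1=M$, and let $N_2$ be uniform of corank one, so that $c_p(\mathcal S_{N_2}^\vee)=\alpha^p$. For the second family take $N'_0=M$ and, for each nonempty $S\subseteq E$, the rank one matroid $N'_S$ whose set of nonloops is $S$. We have $c_q(\mathcal Q_{N'_S})=c_1(\mathcal S^\vee_{N'_S})^q$, and the image of $c_1(\mathcal S^\vee_{N'_S})$ in $A^1(M)$ is
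$$\beta_S=\beta-\sum_{F\cap S=\emptyset}x_F.$$
By M\"obius inversion, the classes $\beta_S$ span $A^1(M)$.

Apply $\partial_{z_1}^{i-1}\partial_{z_2}^{k-2}\partial_{w_0}^{\crk(M)}$, which has order $|E|-3$. The Hessian of the resulting quadratic, restricted to the variables $z_1$ and $w_S$, is the Gram matrix of our form on the spanning set $\{1\}\cup\{\beta_S\}$.
\end{proof}

\section{The divisor $\eta$}\label{sec:eta}
We keep $i$ and $k=r-i$ as above. Write
$$a=t_{k+1}(M),\qquad b=t_k(M),\qquad c=t_{k-1}(M)$$
for the entries $h_{i-1},h_i,h_{i+1}$ of the $h$-vector of $\BC(M)$. Extracting coefficients from \eqref{eq:gen} gives
\begin{equation}\label{eq:table}
\begin{aligned}
\ev{1}&=c,&\qquad\ev{\beta}&=(i+1)c+(k-1)b,\\
\ev{\alpha}&=b,&\ev{\alpha\beta}&=ib+ka,\\
\ev{\alpha^2}&=a,&\ev{\beta^2}&=\tbinom{i+1}2c+i(k-1)b+\tbinom k2a.
\end{aligned}
\end{equation}
For a nonempty proper flat $F$, Proposition~\ref{prop:res} and \eqref{eq:low} give
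\begin{align}
\ev{x_F}&=t_1(M|_F)\,t_{k-1}(M/F),\label{eq:xF}\\
\ev{x_F\beta}&=\bigl((\rk(F)-1)\,t_1(M|_F)+t_2(M|_F)\bigr)\,t_{k-1}(M/F).\label{eq:xFbeta}
\end{align}
Both quantities are nonnegative.

\begin{defn}
Let $\xi$ be the sum of the $x_F$ over the nonempty proper flats with $M|_F$ disconnected. Put
$$\eta=\beta+\xi,\qquad\Delta=\sum_{F\text{ connected}}\ev{x_F\beta}.$$
\end{defn}

\begin{lem}\label{lem:eta}
We have $\ev\eta=\ev\beta$, $\ev{\alpha\eta}=\ev{\alpha\beta}$, and
$$\ev{\eta^2}=i(i+1)c+i(2k-1)b+k^2a-\Delta.$$
\end{lem}
\begin{proof}
Suppose that $M|_F$ is disconnected. Then $\deg\Theta_{M|_F}=t_1(M|_F)=0$, so $\ev{x_F\,\omega}=0$ whenever $\res_F\omega$ lies in $1\otimes A^\bullet(M/F)$. In particular,
$$\ev{x_F}=\ev{x_F\alpha}=0,\qquad\ev{x_Fx_G}=0\quad(G\supsetneq F).$$
This proves the first two claims, and shows that the summands of $\xi$ are pairwise orthogonal. Likewise, only the term $-\alpha\otimes1$ of $\res_Fx_F$ contributes to $\ev{x_F^2}$. By \eqref{eq:low} and \eqref{eq:xFbeta},
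$$\ev{x_F^2}=-t_2(M|_F)\,t_{k-1}(M/F)=-\ev{x_F\beta}.$$
Therefore $\ev{\xi^2}=-\ev{\xi\beta}$, and so $\ev{\eta^2}=\ev{\beta^2}+\ev{\xi\beta}$.

The sum of all the $x_F$ is $\alpha+\beta$, so $\ev{\xi\beta}=\ev{(\alpha+\beta)\beta}-\Delta$. Thus $\ev{\eta^2}=2\ev{\beta^2}+\ev{\alpha\beta}-\Delta$, and we substitute \eqref{eq:table}.
\end{proof}

\begin{prop}\label{prop:key}
If $a>0$, then $b^2\ge ac$ and
$$(b^2-ac)\bigl(\Delta+i(c-b)\bigr)\ge a(c-b)^2.$$
\end{prop}
\begin{proof}
Consider the elements
$$u=a\cdot1-b\alpha,\qquad v=\eta-k\alpha-i\cdot1$$
of $A^0(M)\oplus A^1(M)$. From \eqref{eq:table} and Lemma~\ref{lem:eta} we get $\ev{u\alpha}=0$ and
\begin{align*}
\ev{v\alpha}&=(ib+ka)-ka-ib=0,\\
\ev{v}&=(i+1)c+(k-1)b-kb-ic=c-b,\\
\ev{v\eta}&=\ev{\eta^2}-k(ib+ka)-i\bigl((i+1)c+(k-1)b\bigr)=-\Delta.
\end{align*}
It follows that
$$\ev{u^2}=-a(b^2-ac),\qquad\ev{uv}=a(c-b),\qquad\ev{v^2}=-\Delta-i(c-b).$$
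Since $\ev{\alpha^2}=a>0$, Proposition~\ref{prop:hodge} shows that the form is negative semidefinite on the orthogonal complement of $\alpha$, which contains $u$ and $v$. So $\ev{u^2}\le0$ and $\ev{uv}^2\le\ev{u^2}\ev{v^2}$. These are the two claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis $b>0$, and hence $a>0$. The definitions of $\alpha$ and $\beta$, together with \eqref{eq:table}, give
\begin{equation}\label{eq:cover}
\sum_{F\ni e}\ev{x_F}=b\quad\text{for each }e\in E,\qquad\sum_F\ev{x_F}=(i+1)c+kb.
\end{equation}
Since $|E|-k=\crk(M)+i$, we obtain
$$\sum_F(|F|-1)\ev{x_F}=(\crk(M)+i)\,b-(i+1)c.$$
Only connected flats contribute to this sum. Substituting $\rk(F)=|F|-\crk(M|_F)$ in \eqref{eq:xFbeta} and summing over the connected flats, we find
$$\Delta=(\crk(M)+i)\,b-(i+1)c+\bigl(\lambda_i(M)-\crk(M)+1\bigr)\,b.$$
Hence for $\lambda\ge\lambda_i(M)$ we have $\Delta+i(c-b)\le\lambda b+(b-c)$. Both parts of Proposition~\ref{prop:key} now give
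$$\lambda b\,(b^2-ac)\ge a(b-c)^2-(b-c)(b^2-ac)=b\,(b-a)(c-b),$$
and we divide by $b$.
\end{proof}

\section{Log-concavity statements}\label{sec:lc}
Every inequality in this section is trivial when $h_i=0$, since then $h_{i+1}=0$. We therefore assume $h_i>0$.

\subsection{Broken circuit complexes}
\begin{proof}[Proof of Theorem~\ref{thm:BC}]
Let $r=\rk(M)$ and $d=\crk(M)$. If $i=r-1$, then $h_{i+1}=0$, and $M$ is connected because $h_i=t_1(M)>0$. The inequality reads $t_2(M)\le(2d-1)t_1(M)$, which is Lemma~\ref{lem:t2crk}.

For $i<r-1$, it suffices by Theorem~\ref{thm:main} to show that $\lambda_i(M)\le2d-2$. Choose a basis $B$, and let $X$ consist of all but one of the elements of $E\setminus B$. Since $F\cap B$ is independent, every flat $F$ satisfies $\crk(M|_F)-1\le|F\cap X|$. We claim that for a connected flat $F$,
$$t_2(M|_F)-\crk(M|_F)\,t_1(M|_F)\le|F\cap X|\;t_1(M|_F).$$
If $\crk(M|_F)\ge1$, this follows from Lemma~\ref{lem:t2crk}. Otherwise $F$ is a singleton, and the left side is zero. Using \eqref{eq:xF} and \eqref{eq:cover}, we conclude that
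$$\lambda_i(M)\le d-1+\frac1{h_i}\sum_F|F\cap X|\,\ev{x_F}=d-1+|X|=2d-2.$$
Optimality is shown in Example~\ref{ex:BC}.
\end{proof}

\subsection{Independence complexes}
Now let $M$ be an arbitrary matroid of rank $r$, and let $(h_i)$ be the $h$-vector of $\IN(M)$. For $0<i<r$, the results of Section~\ref{sec:eta} apply to $\widehat M$, with $k=r-i+1$.

\begin{prop}\label{prop:gain}
For $0<i<r$ we have
$$\lambda_i(\widehat M)=\crk(M)-1-\frac1{h_i}\sum_Gt_{r-i}(M/G)\sum_{e\in G}T_{M|_{G\setminus e}}(0,1),$$
where $G$ runs over the cyclic flats of $M$ other than $E$. In particular $\lambda_i(\widehat M)\le\crk(M)-1$.
\end{prop}
\begin{proof}
Singletons contribute nothing to the sum defining $\lambda_i(\widehat M)$. By Lemma~\ref{lem:flats}, it remains to consider the flats $F=G\cup0$ with $G\ne E$ cyclic. By \eqref{eq:coext},
$$t_2(\widehat M|_F)-\crk(\widehat M|_F)\,t_1(\widehat M|_F)=\partial_xT_{M|_G}(0,1)-\crk(M|_G)\,T_{M|_G}(0,1).$$
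Evaluating Lemma~\ref{lem:euler} at $(0,1)$ shows that this equals $-\sum_{e\in G}T_{M|_{G\setminus e}}(0,1)$.
\end{proof}

With Theorem~\ref{thm:main}, this recovers Theorem~\ref{thm:BST} for $i<r$. For $i=r$ that theorem says $h_{r-1}\le\crk(M)h_r$. This is again Lemma~\ref{lem:euler} at $(0,1)$, because $h_r>0$ means that $M$ has no coloops.

\begin{proof}[Proof of Theorem~\ref{thm:IN}]
Write $a,b,c$ for $h_{i-1},h_i,h_{i+1}$, and let $k=r-i+1$. If $i=r$, then $c=0$ and $k=1$, so \eqref{eq:rank} is an equality. Suppose $i<r$. By Lemma~\ref{lem:flats} and \eqref{eq:xFbeta}, a connected flat of $\widehat M$ avoiding $0$ has $\ev{x_F\beta}=0$. Since $\ev{x_F\beta}\ge0$ for all $F$,
$$\Delta\le\sum_{F\ni0}\ev{x_F\beta}=\ev{\alpha\beta}=ib+ka.$$
Proposition~\ref{prop:key} gives $b^2\ge ac$ and $(b^2-ac)(ic+ka)\ge a(c-b)^2$. This is \eqref{eq:rank}.

By Theorem~\ref{thm:BST}, to prove \eqref{eq:min} it remains to show that
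\begin{equation}\label{eq:goal}
(r+1)(b^2-ac)\ge(b-a)(c-b)\qquad\text{when }a\ge b.
\end{equation}
If $a=b$, this is log-concavity, so assume $a>b$. Deleting coloops preserves the $h$-vector and lowers $r$, so we may assume that $M$ has none; we still have $i\le r$ because $b>0$. Subtracting $(b-c)(b^2-ac)$ from both sides of \eqref{eq:rank} and dividing by $b$ gives
$$\Bigl((i+1)\frac cb+k\,\frac ab-1\Bigr)(b^2-ac)\ge(b-a)(c-b).$$
Put $q=b/a<1$. Log-concavity gives $c/b\le q$, and Lemma~\ref{lem:ratio} gives $k/q\le i$. The first factor is therefore at most
$$(i+1)q+\frac kq-1=i+k-(1-q)\Bigl(i+1-\frac kq\Bigr)\le i+k=r+1.$$
This proves \eqref{eq:goal}.
\end{proof}

\section{Extremal examples}\label{sec:ex}
When $h_i^2>h_{i-1}h_{i+1}$, write
$$\rho_i=\frac{(h_i-h_{i-1})(h_{i+1}-h_i)}{h_i^2-h_{i-1}h_{i+1}}.$$
Any valid denominator in the inequalities above is at least $\rho_i$.

\begin{exmp}\label{ex:BC}
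Let $d\ge2$, and let $H$ be a triangulated $(d+1)$-gon. Its cycle matroid has rank $d$, and $T_H(x,0)=x(1+x)^{d-1}$. Form $H'$ by replacing each edge with four parallel edges. With $s=1+y+y^2+y^3$, the thickening formula \cite{BO92} gives
$$T_{H'}(0,y)=s^d\,T_H(1-s^{-1},y^4)\equiv(1-y)^{-d}\,T_H(y,0)\pmod{y^4}.$$
Let $M$ be the cycle matroid of the planar dual of $H'$. It is loopless of corank $d$, and
$$T_M(x,0)=T_{H'}(0,x)\equiv x+(2d-1)x^2+(2d^2-2d+1)x^3\pmod{x^4}.$$
So the $h$-vector of $\BC(M)$ ends in $2d^2-2d+1,\ 2d-1,\ 1,\ 0$. With $r=\rk(M)$ we get
$$\rho_{r-1}=2d-2,\qquad\rho_{r-2}=\frac{4(d-1)^3}{2d(d-1)}=2d-4+\frac2d.$$
The first value shows that Theorem~\ref{thm:BC} is optimal. The second exceeds $d-1$ when $d\ge3$, so the inequality of Theorem~\ref{thm:BST} fails for $\BC(M)$ even at three positive entries.
\end{exmp}

\begin{exmp}\label{ex:IN}
Let $M$ be the direct sum of $r\ge4$ copies of $U_{1,2}$. The $h$-vector of $\IN(M)$ is $h_i=\binom ri$, and
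$$\rho_r=r-1,\qquad\rho_{r-1}=r-5+\frac8{r+1}.$$
Hence $\rk(M)+1$ in \eqref{eq:min} cannot be replaced by anything smaller than $\rk(M)-1$. Loopless matroids of much larger corank behave similarly. If one summand is replaced by $U_{1,m}$ and $m\to\infty$, then $h_i/m\to\binom{r-1}{i-1}$, so $\rho_r\to r-2$ and $\rho_{r-1}\to r-6+\frac8r$.
\end{exmp}

When $h_{i-1}>h_i>0$, applying \eqref{eq:rank} and Lemma~\ref{lem:ratio} after deleting coloops gives a bound that involves neither the rank nor the corank:
$$h_i^2-h_{i-1}h_{i+1}\ge\frac{h_i-h_{i+1}}{h_i+h_{i+1}}\cdot\frac{h_{i-1}(h_i-h_{i+1})}{i}.$$
We have not been able to decide whether the first factor is needed.

\begin{quest}\label{quest}
If the $h$-vector of $\IN(M)$ has $h_{i-1}>h_i>0$, must it satisfy
$$h_i^2-h_{i-1}h_{i+1}\ge\frac{h_{i-1}(h_i-h_{i+1})}{i}\,?$$
\end{quest}

The direct sum of two circuits of size $i\ge2$ attains equality. By Lemma~\ref{lem:ratio}, a positive answer would replace $\rk(M)+1$ in \eqref{eq:min} by the optimal value $\rk(M)-1$.

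\end{document}
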